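\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\newcommand{\mm}{\mathbf m}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\tO}{\widetilde O}
\newcommand{\tA}{\widetilde A}
\newcommand{\tH}{\widetilde H}
\newcommand{\tS}{\widetilde S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Quasipatterns of the Swift--Hohenberg equation\\
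for every small parameter, up to a dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct small stationary solutions of the planar Swift--Hohenberg equation
which are quasiperiodic, invariant under the rotation of angle $\pi/q$, $q\ge4$,
and asymptotic to the known formal series. They exist for every small $\la>0$,
provided the quasilattice of wave vectors may be dilated by a factor
$1+O(\la^\infty)$. No dilation is needed outside a set of parameters of measure
$O(\la^\infty)$. On this exceptional set we fall short of the theorem stated by
Braaksma, Iooss and Stolovitch, whose original proof has a gap.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with \textbf{quasipatterns} of the steady Swift--Hohenberg equation
\begin{equation}\label{SH}
(1+\Delta)^2U-\la U+U^3=0\qquad\text{on }\R^2,
\end{equation}
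that is, quasiperiodic solutions with a rotational symmetry which no lattice
possesses. Such structures were first seen in Faraday wave experiments
\cite{CAL,EF}.

Iooss and Rucklidge \cite{IR} studied a formal solution in powers of $\sqrt\la$
and turned it into a solution up to an exponentially small error. Braaksma, Iooss
and Stolovitch \cite{BIS13} stated that a true solution with this expansion exists
for every small $\la>0$. Their proof reduces the linearized operator to blocks
$\Lambda_0^{(k')}+\epsilon^2\Lambda_1$ of size $2q$, claimed to be positive. However,
$\Lambda_0^{(0)}=0$ and $\Lambda_1$ has the eigenvalue $-6$ (see (\ref{S012})
below). The blocks therefore become singular as $k'$ varies, and \emph{small
divisors persist for $\la>0$}. The authors acknowledged a gap and returned to the
problem in \cite{BIS17}, which is the closest earlier work. There a Nash--Moser
scheme and a transversality condition give solutions for a set of parameters,
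not for a whole interval. Time-dependent quasipatterns are obtained by softer
means in \cite{MRRZ}. We know of no proof of the statement of \cite{BIS13}.

\subsection{Main result and sketch of the proof}

Identify $\R^2$ with $\C$. Let $\cK$ be the set of $2q$-th roots of unity and
$\Gamma=\mathbb Z[e^{i\pi/q}]$ the quasilattice it generates. Let $N_k$ be the
least number of elements of $\cK$ with sum $k$. The space $\cH_s$ consists of the
series $\sum_{k\in\Gamma}u_ke^{ik\cdot\bx}$ with
$\sum(1+N_k^2)^s|u_k|^2<\infty$.

\begin{theorem}\label{main}
Let $q\ge4$. There is $\la_0>0$ such that for every $0<\la<\la_0$ there are a
number $\rho_\la$ and a real function $U_\la\in\bigcap_s\cH_s$, invariant under the
rotation of angle $\pi/q$, with the following properties.
\begin{enumerate}
\item[(i)] $U_\la(\rho_\la\bx)$ solves (\ref{SH}), and
$|\rho_\la-1|\le\exp(-\log^2\la)$.
\item[(ii)] In every $\cH_s$, the asymptotic expansion of $U_\la$ as $\la\to0$ is
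the formal series of \cite{IR}.
\item[(iii)] $\rho_\la=1$ outside a set whose intersection with $(0,\la')$ has
measure at most $\exp(-\log^2\la')$ for each $\la'<\la_0$.
\end{enumerate}
\end{theorem}

\textbf{This is not the full statement of \cite{BIS13}}, which has $\rho_\la=1$
for every $\la$. We do not know whether that is true. In the other respects
nothing is lost: all $q\ge4$ and all $s$ are covered, $\la_0$ does not depend on
$s$, and no transversality is assumed.

The proof is one induction on scales. Call a site $k\in\Gamma$ good if the
linearized equation with a unit source at $k$ has a localized approximate solution.
We shift the quasilattice by a vector $\xi$ and show that bad sites are rare when
$\xi$ moves on an algebraic curve of degree less than $4q$. By the determinant
method, a ball of radius $L$ then has at most about $L^{1/2}$ bad sites. After the
good sites are eliminated, a matrix of that size remains. The Cayley--Hamilton
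theorem localizes its inverse, and Jensen's formula shows that its determinant is
rarely small. This gives the next scale. The same lemma, applied to $\la$ or
to $\rho$, selects parameters for which Newton's method continues.

Coupling Newton's method with Green's function estimates goes back to Craig and
Wayne \cite{CW} and Bourgain \cite{Bou}. The induction from a sublinear count of
bad sites and a Cartan estimate is that of Bourgain, Goldstein and Schlag
\cite{BGS}; see also \cite{Liu}. Karpeshina and Shterenberg \cite{KS} carried out a
related analysis on planar quasilattices of rank four. The determinant method is
due to Bombieri and Pila \cite{BP}. Decay is read from minors in \cite{BJ}, and
translation modes are factored out in \cite{SZ}.

\begin{remark}
The proof is necessarily less elementary than the contraction attempted in
\cite{BIS13}. It uses no Nash--Moser theorem and no separation property of the
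small divisors, and the short Lemma \ref{step} replaces the geometric resolvent
expansions of \cite{BGS,Liu}. Apart from textbook facts, the only result quoted is
Lemma \ref{YG}.
\end{remark}

\begin{remark}
There is a heuristic reason, not used below, to doubt that one can always take
$\rho_\la=1$. If $3$ divides $q$, three rotated copies of any $k'$ add up to zero.
The amplitude $X$ of a resonant mode should then obey a quadratic equation
$aX^2+(\la-\la_1)X+f=0$. If $af>0$, it has no real root for $\la$ close to $\la_1$.
\end{remark}

\section{Analysis of the differential}

\subsection{Setting}

Positive constants $C,c$ depend only on $q$. The rank of $\Gamma$ is $d\le q$. Put
$B_R(k)=\{m\in\Gamma:N_{m-k}\le R\}$ and $B_R=B_R(0)$, so that
$|B_R|\le(2R+1)^q$. The Galois conjugates of $k\in\Gamma$ are bounded by $N_k$, and
their product is an integer. If $|k|=1$ they all have modulus one, and $k\in\cK$ by
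Kronecker's theorem. Hence
\begin{equation}\label{dioph}
|k|\ge N_k^{-q}\quad(k\ne0),\qquad
\big||k|^2-1\big|\ge(1+N_k^2)^{-q}\quad(k\notin\cK).
\end{equation}
We often use the identity
\begin{equation}\label{abc}
(X+a+b)\Big(\frac1X+\frac1a+\frac1b\Big)-1=\frac{(X+a)(X+b)(a+b)}{Xab}.
\end{equation}
For unit complex numbers its left side is $|X+a+b|^2-1$.

Sequences on $\Gamma$ are multiplied by convolution and paired by
$\langle f,g\rangle=\sum f_kg_k$. Symbols, such as $N$, the indicator $\chi_X$ of a
set, or $\sigma$ and $\alpha$ below, act pointwise. Let $\be_k$ be the unit sequence
at $k$, and $u_0=\sum_{a\in\cK}\be_a$. For sequences and matrices put
\[
\|g\|_{\ga,k}=\sum_me^{\ga N_{m-k}}|g_m|,\qquad \|g\|_\ga=\|g\|_{\ga,0},\qquad
\|A\|_\ga=\sup_k\|A\be_k\|_{\ga,k}.
\]
The norms $\|\cdot\|_\ga$ are submultiplicative, and
$\|Ag\|_{\ga,k}\le\|A\|_\ga\|g\|_{\ga,k}$.

A \textbf{curve} is the zero set in $\C^2$ of a nonzero polynomial of degree at
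most $\nu=4q-1$. The \textbf{content} of a set is the infimum of the sums of radii
of balls covering it. A connected set of content $\eta$ has diameter at most
$2\eta$. The next lemma, of Cartan type, is proved in the appendix.

\begin{lemma}\label{cartan}
Let $K,T\ge1$. The functions $f$ below are holomorphic and bounded by $e^K$.
\begin{enumerate}
\item[(i)] Let $f$ be defined on the unit disc, with $|f(x_1)|\ge e^{-K}$ for some
$|x_1|\le\frac12$. Then $\{|x|\le\frac12,\ |f|\le e^{-T}\}$ is covered by $CK$ discs
of radius $Ce^{-cT/K}$.
\item[(ii)] Let $f,\Phi$ be holomorphic on the closed unit bidisc. Assume that
$|\Phi|\le1$, that $|\Phi|\ge c$ for $|y|=1$, and that each $\Phi(x,\cdot)$ has at
most $4q$ zeros. Assume that $|f|\ge e^{-K}$ at all zeros of $\Phi(x_1,\cdot)$ for some
$|x_1|\le\frac12$. Then $\{|x|,|y|\le\frac12,\ |f|,|\Phi|\le e^{-T}\}$ has content at
most $CKe^{-cT/K}$.
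\item[(iii)] Let $\psi=\sup|f|$ over a family of functions on the unit ball of
$\C^2$, and let $\cC$ be a curve. If $\cC\cap\{\psi\le e^{-K}\}$ has content at most
$c$, with $c$ small, then $\cC\cap\{|\xi|\le c,\ \psi\le e^{-T}\}$ has content at most
$CKe^{-cT/K}$. The same holds in one variable, with $\cC=\C$.
\end{enumerate}
\end{lemma}

We quote the Yomdin--Gromov algebraic lemma, in a special case of
\cite[Theorem 1]{BN}.

\begin{lemma}\label{YG}
Let $X\subset[-3,3]^2$ be a semialgebraic set of dimension at most one, defined by
polynomials whose degrees add up to $\beta\ge2$. For each $j$, $X$ is the union of
the images of at most $C_j\beta^C$ maps $(0,1)\to X$ whose derivatives of order at
most $j$ are bounded by $C_j$.
\end{lemma}

Fix a small $\la_*>0$ and an exponent $\kappa=\kappa(q)\ge50$, to be chosen after
Lemma \ref{count}. Set
\[
T_0=\log\frac1{\la_*},\qquad T_{n+1}=T_n^\kappa,\qquad r_n=e^{-5T_{n-2}},\qquad
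N_*=T_2^2,\qquad\delta=N_*^{-3q}.
\]
All statements are for $\la_*$ small enough. The symbol $\tO$ denotes a bound up to
a power of $T_0$. Thus $1/\delta=\tO(1)$, while $r_2=\la_*^5$.

\subsection{Formal computation and approximate solution}\label{formal}

We look for $U=\sqrt t\sum u_ke^{i\rho k\cdot\bx}$ with $\rho^2=1+\mu$ and $u$ rotation
invariant. Then (\ref{SH}) becomes
\[
F(u):=(\sigma-\la)u+tu^3=0,\qquad
\sigma(\xi)=\big((1+\mu)(\xi_1^2+\xi_2^2)-1\big)^2 .
\]
Let $\la,\mu$ be complex with $|\la|,|\mu|\le\delta^3$. By (\ref{dioph}),
\begin{equation}\label{box}
|\sigma(k+\xi)|\ge\delta^2\qquad
(k\in B_{N_*}\setminus\cK,\ \xi\in\C^2,\ |\xi|\le10\delta).
\end{equation}
Take $u_*=u_0+w$ with $w$ invariant and supported in $B_{N_*}\setminus\cK$. Then
$F(u_*)$ vanishes on $B_{N_*}$ if
\begin{equation}\label{gal}
t=\frac{\la-\mu^2}{(u_*^3)_1},\qquad
w_k=-\frac{t\,(u_*^3)_k}{\sigma(k)-\la}\quad(k\in B_{N_*}\setminus\cK).
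\end{equation}
By (\ref{abc}), $(u_0^3)_1=6q-3$. So (\ref{gal}) is a contraction on
$\|w\|_4\le\delta^{1/2}$. It defines holomorphic functions $t,u_*$ of $(\la,\mu)$, real
for real arguments, with
\[
\|w\|_4\le C|t|\delta^{-2},\qquad\|F(u_*)\|_3\le e^{-N_*}.
\]
\emph{This function $t$ is kept from now on.}

Without truncation, (\ref{gal}) has a unique solution in formal power series of
$(\la,\mu)$, with finitely supported coefficients. For $\mu=0$, $\sqrt t\,u$ is the
series of \cite{IR}, whose parameter is $\epsilon=\sqrt t$. Any given Taylor
coefficient of $(t,u_*)$ equals the formal one once $N_*$ is large. By Cauchy's
inequalities, the remainder after order $j$ is $\tO((|\la|+|\mu|)^{j+1})$.

We vary one parameter $z$, with $|z|<r_2$, and treat two cases together:
\[
\text{(I)}\ \ (\la,\mu)=(\la_*+z,0),\qquad\qquad\text{(II)}\ \ (\la,\mu)=(\la_*,z).
\]
In both, $t=\la_*/(6q-3)+\tO(\la_*^2)$. Since $(u_0^2)_0=2q$,
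\begin{equation}\label{V}
V:=3tu_*^2-\la\be_0=3t\be_0+3t\sum_{v\ne0}(u_0^2)_v\be_v+\tO(\la_*^2).
\end{equation}

\subsection{Formulation of the problem}

For $\xi\in\C^2$ with $|\Im\xi|\le\frac12$, put
\[
H(\xi)=\sigma(\cdot+\xi)-\la+3tu^2,\qquad A(\xi)=H(\xi)D(\xi),
\]
where $D(\xi)$ is diagonal with entries $(1+(k+\xi)\cdot(k+\xi))^{-2}$. It only serves
to make $A(\xi)$ bounded. We write $H,D$ when $\xi=0$, so $H$ is the differential of
$F$.

A site $k$ is \textbf{$T$-good} for a matrix $A$, in the weight $\ga$, if there is $g$
with
\[
\|g\|_{\ga,k}\le e^T,\qquad\|Ag-\be_k\|_{\ga,k}\le\tfrac14 .
\]
It is \textbf{$T$-very good} if this holds with $\frac18$. Both properties persist when
$\ga$ decreases. The site $k$ is good for $A(\xi)$ exactly when $0$ is good for
$A(k+\xi)$. If $|\Re(k+\xi)|\ge2$ and $\|u\|_\ga\le C$, a multiple of $\be_k$ shows that
$k$ is very good.

\begin{lemma}\label{param}
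Let $\Sigma$ be the set of sites which are not $T$-good for $A_0$, and let
$\|A-A_0\|_\ga\le\frac14e^{-T}$. There are matrices $G,E$, holomorphic in $A$ and real
if $A_0$ and $A$ are real, such that
\[
AG=I-E,\quad E=\chi_\Sigma E,\quad E\chi_\Sigma=\chi_\Sigma,\quad
\|G\|_\ga\le2e^T,\quad\|E\|_\ga\le2 .
\]
\end{lemma}

\begin{proof}
Let the $k$-th column of $G_0$ be the sequence $g$ of the definition if
$k\notin\Sigma$, and zero otherwise. Then $Y=AG_0+\chi_\Sigma$ satisfies
$\|Y-I\|_\ga\le\frac12$ and $Y\chi_\Sigma=\chi_\Sigma$. Take $G=G_0Y^{-1}$ and
$E=\chi_\Sigma Y^{-1}$.
\end{proof}

Some small eigenvalues of $H$ cannot be removed by moving $z$. Indeed an additive map
$\alpha:\Gamma\to\R$ acts as a derivation, so $H(\alpha u)=\alpha F(u)$. More generally,
if $\tau_p$ is the translation by $p\in\Gamma$,
\begin{equation}\label{ward}
H\tau_p(\alpha u)=\tau_p\big[(\sigma(\cdot+p)-\sigma)\alpha u\big]
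+\tau_p\big[\alpha F(u)\big].
\end{equation}
We rescale these modes. The sequences $\alpha u_0$ form a rotation invariant space
$\cG\subset\R^\cK$ of odd vectors. Let them run through an orthonormal basis. For
$p\in\Gamma$ with $|p|\le\delta$, call $p+\cK$ a \textbf{cluster} and $B_{N_*}(p)$ its
\textbf{box}. The boxes are disjoint by (\ref{dioph}). Let $\Pi_p$ be the orthogonal
projection on the span of the vectors $\theta_{p\alpha}=\tau_p(\alpha u_0)$, and
$\Pi=\sum_p\Pi_p$. Define $J=W=I$ on $\ker\Pi$, and
\[
J\theta_{p\alpha}=\tau_p(\alpha u),\qquad
W\theta_{p\alpha}=|p|^{-1}\theta_{p\alpha}\ \ (p\ne0),\qquad
W\theta_{0\alpha}=\theta_{0\alpha}.
\]
Compute by (\ref{ward}) each entry of the symmetric matrix $J^{\top}HJ$ which involves
some $\theta_{p\alpha}$. If it involves two of them, use one with the smaller $|p|$. Let
$\cE$ be the matrix of the terms containing $F(u)$, and set
\begin{equation}\label{tH}
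P=JW,\qquad\tH=P^{\top}HP-W\cE W+\Pi_0,\qquad\tA=\tH D.
\end{equation}

\begin{lemma}\label{bounded}
Let $1\le\ga'<\ga\le4$, and let $u$ be invariant with $\|(1+N)(u-u_0)\|_\ga$ small. Then
$J$, $J^\top$ and their inverses are bounded in $\|\cdot\|_\ga$ and commute with the
rotation. The matrix $\tA$ is polynomial in $(u,t,\la,\mu)$. The norm $\|\tA\|_{\ga'}$,
its Lipschitz constant in $u$, and $\|\cE\|_{\ga'}/\|F(u)\|_\ga$ are at most
$C(\ga-\ga')^{-C}$.
\end{lemma}

\begin{proof}
The matrices $J-I$ and $J^\top-I$ are small. The loss of weight absorbs powers of $N$,
so we only have to check that the factors $|p|^{-1}$ are compensated in
$J^\top HJ-\cE$. Since $|\sigma(k+p)-\sigma(k)|\le C|p|(1+N_k)^3$, an entry between
$\theta_{p\alpha}$ and $\ker\Pi$ has a factor $|p|$. For $p\ne p'$, an entry between
$\theta_{p\alpha}$ and $\theta_{p'\alpha'}$ has a factor $\min(|p|,|p'|)$, which is at most
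$2|p||p'|N_{p-p'}^q$ by (\ref{dioph}). For $p=p'$ the entry is
$\sum_k\alpha(k)\alpha'(k)u_k^2\,(\sigma(k+p)-\sigma(k))$. This is $O(|p|^2)$, because $u$
is even and $\nabla\sigma$ is odd.
\end{proof}

Let $n\ge2$ and $\ga_n=1+2^{-n}$. Consider an invariant sequence $u(z)$, holomorphic on
a disc $|z-z_0|<r_n$ with real centre, and real for real $z$. We say that it has
\textbf{property $(\cP_n)$} if the following hold in the weight $\ga_n$.
\begin{enumerate}
\item[(a)] $\|(1+N)(u-u_*)\|\le\sum_{2\le m<n}e^{-T_m}$ and $\|F(u)\|\le e^{-10T_n}$.
\item[(b)] For every real $z$ and every curve $\cC$, the set of $\xi\in\cC$ with
$|\Im\xi|<r_n$ for which $0$ is not $T_m$-good for $A(\xi)$ has content at most
$\exp(-T_m^{1/3})$.
\item[(c)] For every $k\in\Gamma$, the set of $z$ for which $k$ is not $T_m$-good for
$\tA$ has content at most $\exp(-T_m^{1/3})$.
\end{enumerate}
Here (b) and (c) are required for $m=n-1$, and with ``very good'' for $m=n$. The next two
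subsections prove $(\cP_2)$ for $u=u_*$, working in the weight $2$.

\subsection{Splitting of the quasilattice and reduction to the clusters}

Let $H_*(\xi)$ be the restriction of $H(\xi)$ to $B_{N_*}$, for $|\xi|\le10\delta$. By
(\ref{box}), its block on $B_{N_*}\setminus\cK$ has an inverse with
$\|\cdot\|_4\le2\delta^{-2}$. Let $S(\xi)$ be the Schur complement on $\cK$, a symmetric
matrix of size $2q$.

On the box of $p+\cK$ the matrix $\cE$ vanishes, and $J$ only adds to a vector another
one supported in the box and off the cluster. So the restriction of $\tH$ to this box has
the Schur complement
\[
\tS(p)=WS(p)W\quad(p\ne0),\qquad\tS(0)=S(0)+\Pi_0,
\]
where $W=|p|^{-1}$ on $\cG$ and $W=I$ on $\cG^\perp$. By Lemma \ref{bounded}, the entries
of $\tS(p)$ are at most $\delta^{-C}$ for $|\la|,|\mu|\le\delta^3$.

\begin{lemma}\label{reduce}
Let $|z|,|\Im\xi|<r_2$ and $m\in\{1,2\}$. The site $0$ is $T_m$-very good for $A(\xi)$,
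unless $|\xi-a|\le\delta$ and $|\det S(\xi-a)|\le e^{-T_m/2}$ for some $a\in\cK$. A site is
$T_m$-very good for $\tA$, unless it lies in a cluster $p+\cK$ with
$|\det\tS(p)|\le e^{-T_m/2}$.
\end{lemma}

\begin{proof}
We give $h=D(\xi)g$. If $|\sigma(\xi)|\ge\delta^6$, take $h=\be_0/\sigma(\xi)$. The error is
$\tO(\la_*)$.

If $|\sigma(\xi)|<\delta^6$ and $\operatorname{dist}(\xi,\cK)>\delta$, then $\xi$ is within
$C\delta^3$ of a real unit vector. By (\ref{abc}), $|\sigma(\xi+v)|\ge c\delta^4$ for every
nonzero $v\in\cK+\cK$. Also $\Re(\sigma(\xi)+3t)\ge c\la_*$. By (\ref{V}), the error is again
$\tO(\la_*)$ for
\[
h=\frac1{\sigma(\xi)+3t}
\Big(\be_0-3t\sum_{v\ne0}\frac{(u_0^2)_v}{\sigma(\xi+v)}\be_v\Big).
\]
(This is the splitting of \cite{BIS13}.) The same vectors, translated to $k$, work for
$\tH$ at a site $k$ outside the clusters. Indeed
$\tH\be_k=\sigma(k)\be_k+\tO(\la_*)$ by (\ref{ward}). If moreover $|\sigma(k)|<\delta^6$, then
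$k$ is in no box by (\ref{box}), so $\tH\be_k=(I-\Pi)H\be_k=H\be_k+\tO(\la_*^2)$.

In the remaining case, invert the restriction to the box. The solution has norm at most
$\delta^{-C}e^{T_m/2}$ in the weight $3$, and the error is supported outside the box. In the
weight $2$ this error is at most $\delta^{-C}e^{T_m/2-N_*}$.
\end{proof}

\subsection{Structure of the reduced matrix}

\subsubsection{Dependence on the shift}

We use the coordinates $x=\xi_1+i\xi_2$, $y=\xi_1-i\xi_2$ on the bidisc $|x|\le4\delta$,
$|y|\le8\delta$. There
\begin{equation}\label{detS}
\det S=\prod_{a\in\cK}h_a^2+\tO(\la_*),\qquad h_a=(1+\mu)(a+x)(\bar a+y)-1 .
\end{equation}
For $|y|=8\delta$ we have $3\delta\le|h_a|\le13\delta$. By Rouch\'e's theorem,
$\det S(x,\cdot)$ has $4q$ zeros. We show that no curve follows any of them.

\begin{lemma}\label{nocurve}
Let $z$ be real, and let $f$ be a polynomial of degree at most $\nu$ whose largest
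coefficient has modulus $1$. There is $x_1$ with $|x_1|=\delta$ such that
$|f|\ge\la_*^C$ at all zeros of $\det S(x_1,\cdot)$.
\end{lemma}

\begin{proof}
Let $|x|=\delta$. For $a\ne b$, the zeros in $y$ of $h_a$ and $h_b$ differ by
\[
\frac{x(a-b)(a+b+x)}{ab(a+x)(b+x)}+O(\mu),
\]
hence by at least $c\delta^2$. So at a zero of $\det S$, one $h_a$ is $\tO(\la_*^{1/2})$ and
the others have modulus at least $c\delta^2$. Put $X=a+x$ and $Y=\bar a+y$, so that
$Y=1/X+\tO(\la_*^{1/2})$. Eliminate from the singular matrix $H_*(\xi)$ all sites except
$a$. By (\ref{V}) and (\ref{abc}),
\[
h_a^2+V_0=\sum_{v\ne0}\frac{9t^2(u_0^2)_v^2}{\sigma(a+v+\xi)}+\tO(\la_*^3)
=9t^2\big(\varphi(X)+\tO(\la_*^{1/2})\big),
\]
where, summing over unordered pairs in $\cK$ with $b+b'\ne0$,
\[
\varphi(X)=\sum(u_0^2)_{b+b'}^2\Big(\frac{bb'X}{(b+b')(X+b)(X+b')}\Big)^2 .
\]
Taking a square root gives
\[
XY=\omega_\pm+\eta_\pm\big(\varphi(X)+\tO(\la_*^{1/2})\big),
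\]
with constants $\omega_\pm$ close to $1$ and $|\eta_\pm|$ of order $\la_*^{3/2}$.

The terms $b=b'$ give $\varphi$ a pole of order exactly four at each point of $\cK$. So its
reduced denominator is $(X^{2q}-1)^4$, of degree $8q>2\nu$. Consider the polynomials
\[
\Psi(X,Z)=X^\nu f\big(X-a,\ (\omega_\pm+\eta_\pm Z)/X-\bar a\big).
\]
They have degree at most $2\nu$ in $X$ and $\nu$ in $Z$, and coefficient norm
$\|\Psi\|\ge c\la_*^{3\nu/2}$. On polynomials of these degrees, the linear map
$\Psi\mapsto(X^{2q}-1)^{4\nu}\Psi(X,\varphi(X))$ is injective. Indeed, if $\varphi$ were a root
of $\Psi\ne0$, its denominator would divide the leading coefficient in $Z$. This map
depends only on $q$, so the image of $\Psi$ is a polynomial of bounded degree and norm at
least $c\|\Psi\|$.

Choose $x_1$ so that, for each $a$ and each sign, $a+x_1$ is at distance at least $c\delta$
from the roots of this polynomial. Then $|\Psi(X,\varphi(X))|\ge\delta^C\|\Psi\|$, which
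dominates the error $\tO(\la_*^{1/2})\|\Psi\|$.
\end{proof}

\subsubsection{Dependence on the parameter}

\begin{lemma}\label{nondeg}
In cases (I) and (II), $\max_{|z|\le\delta^3/4}|\det\tS(p)|\ge\delta^C$ for every cluster
$p+\cK$.
\end{lemma}

\begin{proof}
We first regard $S(\xi)$ as a formal series in $(\la,\mu)$, without truncation. Its
coefficients are analytic near $\xi=0$. For a real unit vector $e$, write
$S(re)=S_0+rS_1+r^2S_2+\cdots$. By the symmetry $k\mapsto-k$, $S_0$ and $S_2$ preserve the
parity of vectors on $\cK$, and $S_1$ reverses it. By (\ref{ward}), $S_0\cG=0$. Hence
$WS(re)W$, with $W=1/r$ on $\cG$, extends continuously to $r=0$, where its determinant is
\begin{equation}\label{three}
\det S_0^{\rm ev}\cdot\det S_0'\cdot\det Q .
\end{equation}
Here $S_0^{\rm ev}$ is the restriction of $S_0$ to even vectors, $S_0'$ is its restriction to
odd vectors orthogonal to $\cG$, and $Q$ is the form $S_2-S_1(S_0^{\rm ev})^{-1}S_1$ on $\cG$.
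We claim that \emph{each factor is a nonzero series, both for $\mu=0$ and for $\la=0$}.

The claim implies the lemma. By compactness in $e$, one of the first $C$ coefficients of
$\det\tS(p)$ has modulus at least $c$, for all small $p$. This includes $p=0$, where $Q$ is
replaced by $I$. These coefficients are not affected by the truncation, so Cauchy's
inequalities give the bound. In case (II), moving $\la$ from $0$ to $\la_*$ only costs
$\tO(\la_*)$.

\smallskip
\emph{First factor.} Let $\mathbb J$ be the matrix with all entries $1$, and
$\bc=\operatorname{diag}(a\cdot e)_{a\in\cK}$. We have $(u_0^2)_{2a}=1$ and
$(u_0^2)_{a-b}=2$ for $b\ne\pm a$. Expanding $\sigma(a+re)$ gives, modulo $t^2$,
\begin{equation}\label{S012}
S_0^{\rm ev}=6t(\mathbb J-I),\qquad S_1=4\mu(1+\mu)\bc,\qquad
S_2=4(1+\mu)^2\bc^2+2\mu(1+\mu)I .
\end{equation}
The eigenvalues of $\mathbb J-I$ are $2q-1$ and $-1$, so $\det S_0^{\rm ev}\ne0$.

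\smallskip
\emph{Second factor.} Being symmetric and circulant, $S_0$ is scalar on each real Fourier
component of $\R^\cK$. So it suffices to show that $\langle S_0\theta,\theta\rangle\ne0$ for each
real odd $\theta\notin\cG$.

For $v\in\C^\cK$, solve $w=-t(\sigma-\la)^{-1}(v+w)^3$ off $\cK$ by iteration, with $t$ as
an independent variable. With $u=v+w$, put
$\Theta(v)=\frac12\sum(\sigma(k)-\la)u_ku_{-k}+\frac t4(u^4)_0$. Then
$\partial\Theta/\partial v_{-a}=F(u)_a$. Since $\sigma>0$ off $\cK$ for $\mu=0$, the iteration
shows that
\[
\Theta(v)=\frac{\mu^2-\la}2\sum_av_av_{-a}
-\sum_{n\ge1}(-t)^n\sum_{|\mm|=2n+2}c_\mm(\la,\mu)\,v^\mm,\qquad c_\mm(0,0)\ge0 .
\]
Here $\mm\in\mathbb N^\cK$ runs over the relations $\sum m_aa=0$. Moreover $c_\mm(0,0)>0$ if the
terms of the relation can be ordered so that the partial sums of lengths $3,5,\dots,2n-1$
avoid $\cK$. For $t=t(\la,\mu)$, the point $v=u_0$ is critical. Differentiating twice along
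$v_a=e^{s\theta_a}$ gives
\[
\langle S_0\theta,\theta\rangle
=\sum_{n\ge1}(-t)^n\sum_{|\mm|=2n+2}c_\mm\,(\mm\cdot\theta)^2 .
\]
As $\theta\notin\cG$, some relation has $\mm\cdot\theta\ne0$, and doubling it makes its length even.
Take a shortest such relation of even length. If one of the above partial sums were
$b\in\cK$, inserting $-b,b$ would split it into two shorter even relations, one of which
pairs nontrivially with $\theta$. So $c_\mm(0,0)>0$. No cancellation can occur at this lowest
order in $t$.

\smallskip
\emph{Third factor, $\la=0$.} Here $t=-\mu^2/(6q-3)+O(\mu^4)$. By (\ref{S012}),
$Q=(1+\mu)^2(Q_0+2\mu I+O(\mu^2))$ with $Q_0$ constant, real and symmetric. Diagonalizing
$Q_0$ shows that $\det Q\ne0$.

\smallskip
\emph{Third factor, $\mu=0$.} Now $Q=4\bc^2+O(t^2)$. The leading form is definite on $\cG$
unless, after a rotation, $e=\pm i$ and $\theta=\be_1-\be_{-1}$ lies in $\cG$. In that case
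$\theta$ spans its kernel, and it suffices to show that $\langle Q\theta,\theta\rangle$ has order
exactly $t^2$. Also $q$ is then a power of $2$: for an odd prime $\ell$ dividing $q$, the
$\ell$-th roots of unity would form a relation with $\mm\cdot\theta=1$.

Off $\cK$, the sequences $u_0^2\be_1$ and $u_0^2\be_{-1}$ have disjoint supports, since the
additive extension of $\theta$ has opposite signs on them. The term of order $t^2$ in the Schur
complement therefore gives
\[
\langle Q\theta,\theta\rangle
=-36t^2\sum(u_0^2)_{a+b}^2\,\frac{6\eta^2-h}{h^4}+O(t^3),
\qquad h=|1+a+b|^2-1,\quad\eta=\Im(a+b).
\]
The sum is over unordered pairs $a,b\in\cK\setminus\{-1\}$ with $a+b\ne0$. Let
$\operatorname{val}$ be the $2$-adic valuation of $\mathbb Q(e^{i\pi/q})$, with
$\operatorname{val}2=1$. Then $0<\operatorname{val}(1+a)\le\frac12$ for $a\ne\pm1$. The term
$a=b=1$ equals $-2^{-9}$. In every other term, $\operatorname{val}h\le2$ by (\ref{abc}), and
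$\operatorname{val}(2\eta)>0$ because $2i\eta=(a+b)(1-\bar a\bar b)$. So these terms have valuation
greater than $-9$, and the sum is not zero.
\end{proof}

\begin{lemma}\label{start}
The sequence $u_*$ has property $(\cP_2)$ on $|z|<r_2$.
\end{lemma}

\begin{proof}
Section \ref{formal} gives (a). By Lemma \ref{reduce}, it remains to bound the sets where the
determinants are small. For (b), apply Lemma \ref{cartan}(ii) on the bidisc of (\ref{detS}),
with $\Phi=(14\delta)^{-4q}\det S$ and $f$ an equation of $\cC-a$. For (c), apply Lemma
\ref{cartan}(i) to $\det\tS(p)$ on $|z|\le\delta^3/2$. By Lemmas \ref{nocurve} and \ref{nondeg} we
may take $K=CT_0$. The contents are at most $CT_0e^{-cT_m/T_0}\le\exp(-T_m^{1/3})$.
\end{proof}

\subsection{Counting the bad sites}

From now on $u$ has property $(\cP_n)$, and we write
\[
T=T_{n-1},\qquad L=T_{n+1}^{11/10}.
\]
Note that $L$ is a fixed power of $T$.

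\textbf{Convention on weights.} We start from $\ga_n$, lower the weight by $1/T$ whenever
needed, and omit it from the notation. One lowering absorbs a factor $(1+N)^C$ at the cost
$T^C$. It also gains $e^{-R/T}$ on a sequence supported at distance at least $R$ from the centre
of the norm. There will be $O(\log T)$ lowerings before $(\cP_{n+1})$ is reached, so the weight
stays above $\ga_{n+1}$.

\begin{lemma}\label{count}
Let $z$ and $\xi$ be real, and let $A_0$ be $A(\xi)$ or $\tA$. Every ball of radius $L$ contains
at most $T^{C_0}L^{1/2}$ sites which are not $3T$-good for $A_0$. The constant $C_0$ does not
depend on $\kappa$.
\end{lemma}

\begin{proof}
\emph{A semialgebraic set.} Let $\ell=T^3$ and $|g|^2=\sum e^{2(\ga_n-1/T)N_k}g_k^2$. For
$\omega\in\R^2$ put
\[
\beta(\omega)=\min_g\big(e^{-3T}|g|^2+e^T|A(\omega)g-\be_0|^2\big),
\]
over real $g$ supported in $B_\ell$. By Cramer's rule, $\beta$ is a rational function of degree at
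most $T^C$, without real poles. If $\beta(\omega)\le1$, then $0$ is $2T$-good for $A(\omega)$, by the
Cauchy--Schwarz inequality. So a site $k$ which is not $2T$-good for $A(\xi)$ satisfies
\[
k+\xi\in\cB:=\{\omega:|\omega|<3,\ \beta(\omega)>1\}.
\]
Conversely, if all sites of $B_\ell$ are $T$-good for $A(\omega)$, the choice
$g=\chi_{B_\ell}G\be_0$ from Lemma \ref{param} gives $\beta(\omega)<1$. By (b), $\cB$ therefore meets
each curve in a set of content at most $\eta=|B_\ell|\exp(-T^{1/3})$. This is smaller than any fixed
power of $1/L$.

\emph{The count for $A(\xi)$.} We count the $k$ with $k+\xi\in\cB$ in a ball of radius $2L$. Lines
are curves, so each point of $\cB$ is within $2\eta$ of $\partial\cB$. Let
$j=(\nu+1)(\nu+2)/2$. By Lemma \ref{YG}, $\partial\cB$ is covered by $T^C$ arcs with $j$ bounded
derivatives. Cut each parameter interval into $\lceil L^{1/2}\rceil$ equal pieces.

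Let $k_1,\dots,k_j$ be sites of the ball such that the $k_i+\xi$ are within $2\eta$ of one piece.
Form the determinant of the $j$ monomials of degree at most $\nu$ in $k_i-k_1$ and its complex
conjugate. It belongs to $\Gamma$. By Taylor's formula along the arc, its modulus is at most
$CL^{-j(j-1)/4}+C\eta$. The same holds for its complex conjugate. Its other $d-2$ Galois conjugates
are at most $CL^{\nu j}$. Since $(j-1)/2=\nu(\nu+3)/4>\nu q$, its norm is less than one, so it vanishes.

Thus all the points $k+\xi$ near one piece lie on a single curve $\cC$. By Lemma \ref{YG},
$\cB\cap\cC$ has at most $T^C$ connected components. Each has diameter at most $2\eta$, so by
(\ref{dioph}) it contains at most one of our points. In all there are at most $T^CL^{1/2}$ points.

\emph{The count for $\tA$.} By (\ref{dioph}), a ball of radius $2L$ contains at most one $p$ with
$|p|<L^{-2q}$. Discard the sites within distance $\ell+1$ of this $p$, or of a site which is not
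$2T$-good for $A(0)$. For a remaining site $k$, take $G,E$ from Lemma \ref{param} for $A(0)$, and put
\[
\phi=(P^\top)^{-1}\be_k,\qquad g=D^{-1}P^{-1}DG\phi .
\]
Since $W^{-1}$ is bounded and $D^{-1}(J-I)$ has norm at most $T^C$, the norm of $g$ centred at $k$ is
at most $T^Ce^{2T}$. By (\ref{tH}),
\[
\tA g-\be_k=-W\big(J^\top E\phi+\cE J^{-1}DG\phi\big)+\Pi_0Dg .
\]
The bracket is at most $Ce^{-T^2}+e^{3T-10T_n}$. On $B_\ell(k)$, $W$ is bounded by $CL^{2q}$ and the
last term vanishes. Outside $B_\ell(k)$, the norm of $\tA g$ is at most $e^{3T-T^2}$, by Lemma
\ref{bounded}. So $k$ is $3T$-good.
\end{proof}

We now fix $\kappa=\max(50,C_0)$.

\subsection{Inverse at the next scale}

\begin{lemma}\label{step}
Let $A_0$ be as in Lemma \ref{count}. Let $A_s$ be holomorphic on a ball $|s-s_0|<r\le1$ of $\C^2$,
with $\|A_s-A_0\|\le\frac14e^{-3T}$. Let $\cC$ be a curve and $k$ a site. Assume that all sites of
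$B_{2L}(k)$ are $T_n$-good for $A_s$, for all $s\in\cC$ outside a set of content $cr$. Then $k$ is
$T_{n+1}$-very good for $A_s$, for all $s\in\cC$ with $|s-s_0|\le cr$ outside a set of content
$\exp(-T_{n+1}^{0.35})$. The same holds in one variable, with $\cC=\C$.
\end{lemma}

\begin{proof}
Take $\Sigma,G_s,E_s$ from Lemma \ref{param} with the threshold $3T$, and let $X=\Sigma\cap B_L(k)$.
For each constant matrix $G'$ with $\|G'\|\le2e^{T_n}$, consider the matrix on $X$
\[
M_s=\chi_XE_sA_sG'\chi_X,\qquad\|M_s\|\le e^{2T_n}.
\]
Put $K=T_{n+1}^{0.6}$. By Lemma \ref{count}, $3T_n|X|\le K$. By the Cayley--Hamilton theorem, the
adjugate of $M_s$ is $\pm\sum_{i<|X|}c_iM_s^{|X|-1-i}$, where the coefficients of the characteristic
polynomial satisfy $|c_i|\le\binom{|X|}i\|M_s\|^i$. Hence $|\det M_s|$ and the \emph{weighted} norm of
the adjugate are at most $e^K$.

Suppose that all sites of $B_{2L}(k)$ are $T_n$-good for $A_s$. Lemma \ref{param} gives a matrix $G'$
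with $A_sG'=I-E'$, where the columns of $E'$ vanish on $B_{2L}(k)$. For this choice,
$M_s=I-\chi_XE_sE'\chi_X$ is within $4e^{-L}$ of the identity in the unweighted norm. So
$|\det M_s|\ge2^{-|X|}>e^{-K}$.

Lemma \ref{cartan}(iii) now applies to the family of all these determinants. Outside a set of content
$CK\exp(-cT_{n+1}^{0.4})$, some $G'$ gives $|\det M_s|\ge e^{-T_{n+1}/2}$. Then put
\[
\phi=G'M_s^{-1}\chi_XE_s\be_k,\qquad g=\phi+G_s(\be_k-A_s\phi).
\]
We have $\be_k-A_sg=E_s(\be_k-A_s\phi)$. This error and $g$ have norms at most $e^{T_{n+1}}$. The error
is supported in $\Sigma$, and it vanishes on $X$ by the choice of $\phi$. So it is supported outside
$B_L(k)$, and one lowering of the weight reduces it to $\exp(T_{n+1}-L/T)\le\frac18$.
\end{proof}

\section{Existence of the solution}

Let $R=T_{n+1}^2$. Call a real $z_1$ with $|z_1-z_0|\le r_n/2$ \textbf{admissible} if all sites of $B_R$
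are $T$-good for $\tA$ at $z_1$.

\begin{lemma}\label{induct}
If $z_1$ is admissible, there is a sequence $u'$ with property $(\cP_{n+1})$ on $|z-z_1|<r_{n+1}$ such
that $\|(1+N)(u'-u)\|_{\ga_{n+1}}\le e^{-9T_n}$.
\end{lemma}

\begin{proof}
Let $r=e^{-4T}$ and $|z-z_1|<r$. Let $v$ be invariant, with $\|(1+N)(v-u(z))\|\le e^{-9T_n}$. By Lemma
\ref{bounded} and Cauchy's inequality, the matrix $\tA$ at $(v,z)$ differs from its value $A_0$ at
$(u(z_1),z_1)$ by at most
\begin{equation}\label{close}
T^C(r/r_n+e^{-9T_n})\le\tfrac14e^{-3T}.
\end{equation}

\emph{Property (a).} Lemma \ref{param} gives $\tA G=I-E$ at $(v,z)$, where the columns of $E$ vanish on
$B_R$. Let $\cM$ be the average over the $2q$ rotations. It commutes with $H$ and $P$. Also
$\cM\Pi_0=0$, since $\cG$ consists of odd vectors. Put
\[
f=F(v),\qquad h=-\cM PDGP^\top f .
\]
By (\ref{tH}),
\[
F(v+h)=\cM(P^\top)^{-1}\big(E-W\cE WDG\big)P^\top f+3tvh^2+th^3 .
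\]
By (\ref{dioph}), $W$ costs at most a factor $C(1+N)^q$. With Lemma \ref{bounded} we get
\[
\|(1+N)h\|\le e^{2T}\|f\|,\qquad\|F(v+h)\|\le e^{5T}\big(\|f\|+e^{-R/T}\big)\|f\| .
\]
So a bound $\|f\|\le\varepsilon$, with $e^{-10T_{n+1}}\le\varepsilon\le e^{-10T_n}$, improves to
$\varepsilon^{3/2}$. Start from $v=u$ and make $O(\log T)$ such steps, the same number for all $z$. The
corrections add up to less than $e^{-9T_n}$, and the result $u'$ satisfies (a). It is invariant,
holomorphic on $|z-z_1|<r$, and real for real $z$.

\emph{Properties (b) and (c) for $m=n$.} Replacing $u$ by $u'$ changes $A(\xi)$ and $\tA$ by at most
$e^{-8T_n}$. So $T_n$-very good sites remain $T_n$-good. This holds on the whole range $|z-z_1|<r$,
$|\Im\xi|<r_n$. Since $|B_{2L}|\exp(-T_n^{1/3})\le cr$, it also provides the hypothesis on $B_{2L}(k)$ in
Lemma \ref{step}.

\emph{Properties (b) and (c) for $m=n+1$.} For (c), apply Lemma \ref{step} with $s=z$, using
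(\ref{close}) and $r_{n+1}\le cr$. For (b), fix a real $z$. Cover
$\{|\Re\xi|\le2,\ |\Im\xi|<r_{n+1}\}$ by $Cr^{-2}$ balls of radius $cr$ with real centres $\xi_0$. For each,
apply Lemma \ref{step} with $s=\xi$, where $A_0=A(\xi_0)$ is built from $u$ and $A_s=A(\xi)$ from $u'$. The
total content is at most $Cr^{-2}\exp(-T_{n+1}^{0.35})\le\exp(-T_{n+1}^{1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from the interval $[-r_2/2,r_2/2]$ and from $u_*$, using Lemma \ref{start}. At stage $n$ we have
finitely many intervals. Each has length at least $r_n/4$ and lies within $r_n/2$ of the centre of a disc
carrying a sequence with property $(\cP_n)$. Cut it into pieces of length between $r_{n+1}/4$ and
$r_{n+1}/2$. Keep the pieces which contain an admissible point, and apply Lemma \ref{induct} at one such
point of each.

By (c), the pieces discarded from one interval have total length at most $2|B_R|\exp(-T_{n-1}^{1/3})$. This
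is a proportion at most $\exp(-T_{n-1}^{1/4})$ of that interval. So the proportion of $[-r_2/2,r_2/2]$ which
is ever discarded is at most $\exp(-T_0^3)$.

For every other $z$, the sequences converge to a real invariant $u$ with
\[
F(u)=0,\qquad\sum_ke^{N_k}|u_k-u_{*,k}|\le2e^{-T_2}.
\]
Put $U_\la=\sqrt t\sum u_ke^{ik\cdot\bx}$ and $\rho_\la=\sqrt{1+\mu}$. Then $U_\la$ is real, lies in every
$\cH_s$, and $U_\la(\rho_\la\bx)$ solves (\ref{SH}).

Cover $(0,\la_0)$ by intervals $|\la-\la_*|\le\la_*^5/2$, each point lying in at most two of them. Case (I)
gives solutions with $\rho_\la=1$ outside a set as in (iii). For each remaining $\la$, use case (II) with
$\la_*=\la$. Some $\mu$ with $|\mu|\le\exp(-T_0^3)$ is never discarded, which gives (i). In both cases $\mu$
and $u-u_*$ are smaller than every power of $\la$, so (ii) follows from Section \ref{formal}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{cartan}}

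We may assume that $T/K$ is large, since otherwise the bounds are trivial.

(i) By Jensen's formula, $f$ has at most $CK$ zeros $x_l$ in $|x|\le\frac34$. Divide by their Blaschke
factors and apply Harnack's inequality. This gives $|f(x)|\ge e^{-CK}\prod|x-x_l|$ for $|x|\le\frac12$. So
$|f(x)|\le e^{-T}$ forces $|x-x_l|\le e^{-cT/K}$ for some $l$.

(ii) Let $y_i(x)$ be the zeros of $\Phi(x,\cdot)$, with multiplicity. The minimum principle gives
\begin{equation}\label{roots}
|\Phi(x,y)|\ge c\prod_i|y-y_i(x)| .
\end{equation}
The symmetric function $f^*(x)=\prod_if(x,y_i(x))$ is holomorphic, is bounded by $e^{4qK}$, and satisfies
$|f^*(x_1)|\ge e^{-4qK}$. At a point $(x,y)$ of our set, $y$ is within $Ce^{-T/4q}$ of some $y_i(x)$, by
(\ref{roots}). Hence $|f^*(x)|\le Ce^{4qK-T/4q}$. By (i), $x$ is within $\varepsilon=Ce^{-cT/K}$ of one of
$CK$ points $x_l$. Then $|\Phi(x_l,y)|\le C\varepsilon$, and (\ref{roots}) puts $y$ within
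$C\varepsilon^{1/4q}$ of some $y_i(x_l)$.

(iii) In one variable this follows from (i). In two variables, let $\Phi$ be a normalized equation of
$\cC$. There are unitary coordinates and radii $\rho_1,\rho_2\le\frac12$ such that $\Phi$ has no zero on
$\{|x|\le\rho_1,\ |y|=\rho_2\}$. The same choice works for nearby polynomials. By compactness, we may assume
that $\rho_1,\rho_2$ and the minimum of $|\Phi|$ on that set are bounded below in terms of $q$.

Choose $x_1$ with $|x_1|\le\rho_1/2$ outside the projection of $\cC\cap\{\psi\le e^{-K}\}$. For each zero
$y_i$ of $\Phi(x_1,\cdot)$ in $|y|<\rho_2$, pick $f_i$ in the family with $|f_i(x_1,y_i)|\ge e^{-K}$. Put
$f=\sum_i\tau^if_i$. Each $f(x_1,y_i)$ is a polynomial in $\tau$ of degree at most $\nu$, with a coefficient
of modulus at least $e^{-K}$. So some $\tau\in[0,1]$ makes all of them at least $ce^{-K}$ in modulus. Since
$|f|\le\nu\psi$, we conclude by (ii). \qed

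\end{document}
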